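\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Gauge mediation with heavy doublets and radiatively stable light singlets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heavy $SU(2)$ doublet sfermions have been proposed as a way to reconcile gauge mediation, the 125~GeV Higgs boson and a light right handed top squark. The top Yukawa coupling destabilizes this spectrum at one loop. We show that, for a common doublet mass and negligible trilinear terms, there is exactly one Higgs sector for which the one loop masses of all right handed sfermions vanish at every messenger scale, finite parts included. In an anomaly free model of tree level gauge mediation, the tuning of the weak scale selects this point. The singlet sfermions can then be lighter than the doublets by a full loop factor, about twenty in practice, without a second tuning. We obtain the leading two loop top squark mass in closed form, bound the vacuum decay rate, and estimate the parameters that give the observed Higgs mass.
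\end{abstract}

\maketitle

\section{Introduction}
Gauge mediation explains the flavor universality of the soft masses, but it gives little top squark mixing. In the Minimal Supersymmetric Standard Model (MSSM) without mixing, a 125~GeV Higgs boson needs an average top squark mass above 10~TeV~\cite{Draper,BDPS}. Shao~\cite{Shao} proposed to meet this requirement within general gauge mediation~\cite{GGM} by giving the $SU(2)$ doublet sfermions a large mass $m$ and leaving the singlets at a mass $m_R$ below a TeV. Such a spectrum faces three difficulties.

\emph{Observability}. Without new Higgs couplings, general gauge mediation does not allow it. Knapen, Redigolo and Shih~\cite{KRS} find $m_{\widetilde t_R}\gtrsim2.5$, $2$ and $1.5$~TeV for messenger scales $10^7$, $10^{11}$ and $10^{15}$~GeV. For the first two scales their eq.~(2.9) limits $m_{\widetilde t_L}/m_{\widetilde t_R}$ to about $1.4$ and $2.1$. The model of Ref.~\cite{Shao} does have new Higgs couplings, but we will see that its right handed up squark is heavier than about $m/4$.

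\emph{Naturalness}. The right handed top squark couples to two doublets through $y_t$, so its squared mass is as sensitive to $m^2$ as that of the Higgs boson. The effective theory of a light top squark~\cite{CNQW} takes both small masses as inputs. In its gauge mediated completion~\cite{DNQ}, the messenger scale is chosen so that the running top squark mass is small at low energy, and the other singlets stay heavy.

\emph{Predictivity}. A mass obtained by cancelling large terms cannot be computed from the rest of the spectrum. It is not enough to remove the logarithms, since the finite one loop terms are also of order $y_t^2m^2/16\pi^2$.

All three depend on the Higgs mass matrix
\begin{equation}\label{MH}
M_H^2=\begin{pmatrix}\mu^2+m_{H_u}^2&-B\mu\\-B\mu&\mu^2+m_{H_d}^2\end{pmatrix},
\end{equation}
in which we take $\mu$ and $B\mu$ nonnegative. Since $m\gg m_Z$, electroweak symmetry breaking requires $M_H^2$ to be positive semidefinite with a zero eigenvalue, up to terms of order $m_Z^2$. We accept this one tuning, and show that it can keep all nine singlet sfermions light as well.

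Several ingredients are known. Logarithmic Yukawa corrections vanish when the soft squared masses at a vertex sum to zero, and this has been used to build sfermion hierarchies~\cite{FKP}. Hisano, Kurosawa and Nomura~\cite{HKN} cancelled the two loop gauge logarithms with a $U(1)$ $D$-term and extra matter, and computed the finite gauge terms. Their Higgs fields and top squarks are all neutral under the $U(1)$. Tree level mediation by a heavy vector multiplet is developed in Refs.~\cite{NRZ,HM}, and the relation $m_{H_{u,d}}^2=-\mu^2$ also arises in scalar sequestering~\cite{PRS}. The closest idea is the accidental supersymmetry of Ref.~\cite{CLSV}. There a soft mass is set close to a supersymmetric mass, and the correction to the Higgs mass cancels among three copies of the top sector. The cancellation found here takes place within the MSSM and protects the sfermions. The equality of masses that it needs is the electroweak condition itself.

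The next section gives the cancellation, a model, and the corrections that remain. The last section discusses the results and their limits.

\section{Doublet dominant mediation with stable singlet masses}
Let $\widetilde Q$ and $\widetilde L$ have the common mass $m$. The singlet masses, the gluino and bino masses and the trilinear soft terms are small and are neglected at order $m^2$. We write $\kappa=1/16\pi^2$ and $\int_k=\int d^dk/(2\pi)^d$, with Euclidean momentum and $x=k^2$.

\emph{One loop masses}. Give the scalar of $t^c$ a constant real value $U_0$ and put $\varphi=y_tU_0$. The scalar potential contains $\varphi^2|H_u|^2+|\varphi\widetilde Q+\mu H_d|^2$, and the Higgsino squared mass is $\mu^2+\varphi^2$. The term of order $\varphi^2$ in the one loop potential gives
\begin{equation}\label{F}
\delta m_{\widetilde t_R}^2=2y_t^2\int_kF,\qquad
F=\frac1{x+m^2}+G_{uu}-\frac{\mu^2G_{dd}}{x+m^2}-\frac2{x+\mu^2},
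\end{equation}
where $G=(x+M_H^2)^{-1}$. For the other singlets, $y_t^2$ is replaced by the corresponding Yukawa matrix $y^\dagger y$, and $u\leftrightarrow d$ for down squarks and sleptons. The only other one loop term is the hypercharge tadpole. The contributions of $\widetilde Q$ and $\widetilde L$ to it cancel, leaving
\begin{equation}\label{FI}
\delta_Ym_f^2=g'^2Y_f\int_k(G_{uu}-G_{dd}).
\end{equation}
At large $x$,
\begin{equation}\label{UV}
F\to-\frac{m^2+m_{H_u}^2}{x^2},\qquad G_{uu}-G_{dd}\to-\frac{m_{H_u}^2-m_{H_d}^2}{x^2}.
\end{equation}
These terms give the usual logarithms of the messenger scale $M$.

Positivity of eq.~(\ref{MH}) implies $m_{H_u}^2\ge-\mu^2$. Flavor universal boundary conditions therefore give, at leading logarithm,
\begin{equation}\label{nogo}
m_{\widetilde u_R}^2-m_{\widetilde t_R}^2\ge2\kappa y_t^2(m^2-\mu^2)\ln\frac{M^2}{m^2}.
\end{equation}
In Ref.~\cite{Shao}, $\mu\ll m$ and $m=\sqrt{3/2}\,\kappa g_2^2F_2/M$, where $F_2<M^2$ is the messenger splitting. Hence $M\gtrsim330\,m$, and eq.~(\ref{nogo}) with $y_t^2\simeq0.5$ gives $m_{\widetilde u_R}\gtrsim m/4$. For $m=100$~TeV and $m_{\widetilde t_R}=1$~TeV, the up squark lies above 25~TeV and $m_{\widetilde t_R}^2$ must be tuned to better than one part in 600.

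\emph{The condition for stability}. We now prove the following statement.

\medskip
\noindent\textit{Let $M_H^2$ be positive semidefinite with zero determinant. The one loop masses of $\widetilde e_R$ and $\widetilde t_R$ vanish for every $M$ if and only if}
\begin{equation}\label{point}
m_{H_u}^2=m_{H_d}^2=-m^2,\qquad \mu=m,\qquad B\mu=0.
\end{equation}
\textit{In that case the one loop masses of all singlet sfermions vanish, for arbitrary Yukawa matrices. If the logarithms cancel but eq.~(\ref{point}) fails, then $\delta m^2_{\widetilde t_R}<0$.}
\medskip

Neglect the electron Yukawa coupling. By eq.~(\ref{UV}), the selectron logarithm vanishes only for $m_{H_u}^2=m_{H_d}^2$. The top squark logarithm then vanishes only if both equal $-m^2$. The conditions on $M_H^2$ give $B\mu=\mu^2-m^2\equiv b\ge0$, so that
\begin{equation}
G_{uu}=G_{dd}=\frac{x+b}{x(x+2b)}.
\end{equation}
Equation~(\ref{FI}) vanishes, and eq.~(\ref{F}) becomes
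\begin{equation}\label{Fb}
\delta m_{\widetilde t_R}^2=2\kappa y_t^2\int_0^\infty dx\,\frac{b^2(x-\mu^2)-2bm^2x}{(x+2b)(x+m^2)(x+\mu^2)}.
\end{equation}
For $b=0$ the integrand is identically zero. Every other singlet has the same integrand, so eq.~(\ref{point}) is sufficient.

For $b>0$ the second term of eq.~(\ref{Fb}) is strictly negative. In the first term put $x=\mu^2t$, $p=2b/\mu^2$ and $q=m^2/\mu^2$, and map $t<1$ to $1/t$. It becomes a positive multiple of
\begin{equation}
\int_1^\infty\frac{dt}t\,\frac{t-1}{t+1}\left[\frac1{t+pq/t+p+q}-\frac1{1/t+pqt+p+q}\right].
\end{equation}
The first denominator exceeds the second by $(t-1/t)(1-pq)$, and $pq=2bm^2/(b+m^2)^2\le1/2$. This term is therefore negative too, which completes the proof.

At the point~(\ref{point}) the masses within the two supermultiplets are interchanged. The quark and the Higgs scalars are massless, while the squark and the Higgsino have mass $m$. Suppose that a model imposes $m_{H_{u,d}}^2=-m^2$ and $B\mu=0$ by symmetry. Then $M_H^2=(\mu^2-m^2)\mathbf 1$, and the remaining condition $\mu=m$ is just the tuning of the weak scale.

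\emph{A model}. The required soft masses are proportional to the charges of a Peccei--Quinn symmetry $U(1)_X$. We gauge it, with the fields of Table~\ref{fields}.

\begin{table}[h]
\caption{\label{fields}Field content and $R$ charges. $R_{u,d}$ have the Standard Model charges of $H_{u,d}$. The fields $E$ are a color octet and two weak triplets, all with $Y=0$, two pairs of doublets with $Y=\pm1/2$, and two neutral fields. The last six fields are Standard Model singlets. $E$, $S$ and $S'$ are odd under a $Z_2$.}
\begin{ruledtabular}
\begin{tabular}{c|ccccccccccc}
&$Q,L$&$u^c,d^c,e^c$&$H_{u,d}$&$R_{u,d}$&$E$&$S$&$S'$&$\Phi$&$\overline\Phi$&$N$&$\Sigma$\\\hline
$X$&$1$&$0$&$-1$&$1$&$-1$&$-2$&$0$&$2$&$-2$&$0$&$2$\\
$R$&$1/2$&$1/2$&$1$&$1$&$1$&$1$&$1$&$0$&$0$&$2$&$2$
\end{tabular}
\end{ruledtabular}
\end{table}

The sets with $X=1$ and $X=-1$ each have 28 components, total $SU(3)$ index 3, total $SU(2)$ index 7, $\sum Y^2=3$ and $\sum Y=0$. There are two singlets with each of $X=\pm2$. All gauge and mixed gravitational anomalies thus cancel. Besides the Yukawa couplings, the superpotential is
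\begin{align}\label{W}
W={}&hN(\Phi\overline\Phi-v^2)+M_\Sigma\Sigma\overline\Phi+\lambda\Phi H_uH_d\nonumber\\
&+\Phi(\lambda_EEE+\lambda_SSS')+R_u(\lambda_R\overline\Phi R_d+M_dH_d),
\end{align}
with $M_\Sigma\ll hv,\,g_Xv$. The allowed terms $S'^2$ and $R_dH_u$ are omitted, a choice protected by the nonrenormalization theorem.

The $F$-terms of $N$ and $\Sigma$ cannot both vanish, so supersymmetry is broken. At $N=\Sigma=0$,
\begin{equation}\label{VX}
V=h^2|\Phi\overline\Phi-v^2|^2+M_\Sigma^2|\overline\Phi|^2+2g_X^2(|\Phi|^2-|\overline\Phi|^2)^2,
\end{equation}
whose minimum is near $|\Phi|=|\overline\Phi|=v$. A scalar of charge $X$ receives the soft squared mass $Xm^2$, where $m^2=2g_X^2(|\Phi|^2-|\overline\Phi|^2)$. Stationarity under opposite rescalings of $\Phi$ and $\overline\Phi$ gives
\begin{equation}
m^2=\frac{M_\Sigma^2|\overline\Phi|^2}{2(|\Phi|^2+|\overline\Phi|^2)}\simeq\frac{M_\Sigma^2}4.
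\end{equation}
The quadratic potential of $N$ and $\Sigma$ is $|h\overline\Phi N|^2+|h\Phi N+M_\Sigma\Sigma|^2+2m^2|\Sigma|^2$, which is positive. We take $\lambda_E$ and $\lambda_S$ large enough that the scalars of $E$ and $S$ are not tachyonic. The $R$ symmetry is then unbroken, and it forbids $B\mu$ and the trilinear terms. For $M_d=0$ we have $\mu=\lambda\langle\Phi\rangle$, and tuning $\lambda$ to obtain the weak scale gives exactly eq.~(\ref{point}).

The singlet sfermions have only their Standard Model gauge and Yukawa interactions. The new fields can enter their one loop masses only through the hypercharge tadpole, where they cancel in degenerate pairs. For the same reason, kinetic mixing of $U(1)_X$ with hypercharge is first generated at two loops. We assume that its boundary value is no larger than this.

Ordinary $X$-neutral messengers with their own spurion, as in Ref.~\cite{Shao}, supply gaugino masses and positive singlet masses of order $m_R$. The gaugino masses generate $B\mu\sim\kappa m_R\mu$.

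The last term of eq.~(\ref{W}) lifts the second Higgs doublet. For $M_R=\lambda_Rv\gg m$, the light down type field is $\cos\theta\,H_d-\sin\theta\,R_d$, with $\tan\theta=M_d/M_R$. Its soft squared mass is $-m^2+m_A^2$, where $m_A^2=2m^2\sin^2\theta$. Then $\tan\beta\simeq m_A^2/B\mu$ is large, and the electroweak condition is still $\mu\simeq m$. With $G_{uu}=1/x$ and $G_{dd}=1/(x+m_A^2)$, eq.~(\ref{F}) gives the finite, positive shift
\begin{equation}\label{dA}
\delta_Am_{\widetilde t_R}^2=2\kappa y_t^2\,\frac{m^2m_A^2}{m^2-m_A^2}\ln\frac{m^2}{m_A^2}.
\end{equation}
The other one loop terms are of order $\kappa m_A^2\ln(M_R^2/m_A^2)$ times $g'^2$, $y_b^2$ or $y_\tau^2$. For $m_A^2\sim\kappa m^2$, every correction to $m_R^2$ is thus of order $\kappa^2m^2$, up to logarithms. The stable hierarchy is $m_R\sim\kappa m$, compared with $m_R\sim\sqrt\kappa\,m$ in eq.~(\ref{nogo}).

\emph{Two loop masses}. We keep $g_3$, $g_2$ and $y_t$ and set $\theta=0$. The $g_3^4$ term is common to all right handed squarks. It follows from eq.~(18) of Ref.~\cite{HKN}, with the octet counted as three triplet pairs. If $rm^2$ is the squared mass of the octet fermion,
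\begin{equation}\label{d3}
\delta_3m^2=-16\kappa^2g_3^4m^2\left\{\ln r+\frac{\pi^2}3-(r-1)\left[\ln\Big(1-\frac1r\Big)-2\,\mathrm{Li}_2\Big(\frac1{1-r}\Big)\right]\right\}.
\end{equation}
For $r=2$ the braces equal $2\ln2+\pi^2/6\simeq3.0$. For the terms containing $y_t$ we find
\begin{equation}\label{two}
\delta_tm_{\widetilde t_R}^2=\kappa^2y_t^2m^2\left[\frac{32}3\Big(1+\frac{\pi^2}6\Big)g_3^2-4(\pi^2-2)\,y_t^2\right],
\end{equation}
with no term of order $g_2^2y_t^2$.

To derive eq.~(\ref{two}), we expand the two loop effective potential to order $U_0^2$. We use Landau gauge, dimensional reduction with $d=4-2\epsilon$, and units $m=1$. Scaleless integrals vanish. Define
\begin{gather}
J(a)=\int_k\frac1{k^2+a},\qquad I(a,b,c)=\int_k\int_l\frac1{(k^2+a)(l^2+b)((k+l)^2+c)},\nonumber\\
f(a,b,c)=J(a)J(b)-J(a)J(c)-J(b)J(c)+(a+b-c)I(a,b,c),
\end{gather}
and $w(a,b)=f(a,b,0)$. The vacuum graphs are those of Ref.~\cite{Martin}. Before subtraction they have the following values.
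\begin{itemize}
\item A cubic coupling $A$ of three complex scalars gives $-|A|^2I$.
\item A Yukawa coupling $y$ gives $|y|^2f$, with the scalar in the last argument. With mass insertions $\mathcal M,\mathcal M'$ on both fermion lines, real couplings $y,y'$ give $4yy'\mathcal M\mathcal M'I$.
\item For a field of gauge charge $e$, the $D$-term quartic gives $\frac12e^2J(a)J(b)$. Gauge boson exchange gives $\frac12e^2(3-2\epsilon)w$ for a complex scalar and $e^2\epsilon w$ for a Weyl fermion. A Dirac pair of squared mass $a$ adds $-6e^2aI(a,a,0)$.
\end{itemize}

Put $J=J(1)$, $T=I(1,1,0)$, $K=I(1,0,0)$ and $s=1-2\epsilon$. The standard values of these integrals obey
\begin{equation}\label{masters}
sT=-(1-\epsilon)J^2,\qquad K=\frac T2-\frac{\pi^2}6\kappa^2+O(\epsilon),\qquad \epsilon J=-\kappa+O(\epsilon).
\end{equation}
Let $P=1/(k^2+1)$, $D=1/k^2$ and $[A,B]=\int_k\int_lA(k)B(l)/(k+l)^2$. Then $[P,P]=T$ and $[P,D]=K$. Scaling and integration by parts give
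\begin{equation}
[P^2,P]=-\tfrac12sT,\qquad[P,D^2]=-[P^2,D]=sK,\qquad\textstyle\int_kP^2=-(1-\epsilon)J.
\end{equation}

For the color aligned with $U_0$, the scalars $(\widetilde Q,H_d)$ have the mass matrix $\left(\begin{smallmatrix}1+\varphi^2&\varphi\\\varphi&0\end{smallmatrix}\right)$. With $\chi=\varphi\widetilde Q+H_d$, the propagators to the order needed are
\begin{align}\label{props}
\langle\widetilde Q\widetilde Q^*\rangle&=P-\varphi^2(2P^2+P-D),\qquad
\langle\widetilde Q\chi^*\rangle=\varphi(2P-D),\nonumber\\
\langle\chi\chi^*\rangle&=D+\varphi^2(4P-3D+D^2).
\end{align}
In the propagator of the aligned quark $q$, $D$ is replaced by $D+\varphi^2(P-D)$. If a graph is a function $\Gamma(a)$ of the squared mass on an aligned squark or quark line, its coefficient of $\varphi^2$ is therefore
\begin{equation}
\delta_Q\Gamma=2\Gamma'(1)-\Gamma(1)+\Gamma(0),\qquad\delta_q\Gamma=\Gamma(1)-\Gamma(0).
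\end{equation}
The fields $\widetilde H_u$ and $H_u$ have squared masses $1+\varphi^2$ and $\varphi^2$. The fluctuation $u$ of the top squark has the cubic coupling $y_tu\widetilde Q\chi^*$. Its coupling to $|H_u|^2$ gives only scaleless integrals.

The strong terms equal those of an abelian theory with $e^2=\frac43g_3^2$, after dropping insertions of a single traceless generator in a closed color loop. The background then adds $\frac12e^2U_0^2(u+u^*)^2-e^2U_0(u+u^*)|\widetilde Q|^2$ to the potential. It also pairs the gluino with $t^c$ through the mass $-\sqrt2eU_0$.

Only one counterterm matters. The soft masses are not renormalized at one loop, and $F$ vanishes at the point~(\ref{point}) in any dimension. However, both Higgs doublets receive the one loop squared mass $3(y_t^2-g_2^2)J$. To keep them light we must set $\mu^2=1+\delta$ with $\delta=-3(y_t^2-g_2^2)J$. Then $F=-2\delta P^2D$, which adds $4\varphi^2\epsilon J\delta$ to the potential.

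\begin{table}[h]
\caption{\label{graphs}Two loop potential at order $U_0^2$. Groups A and B are in units of $2y_t^2\varphi^2$, and group A occurs once for each color. Group C is in units of $\frac83g_3^2\varphi^2$.}
\begin{ruledtabular}
\begin{tabular}{cll}
&Graph and source of the $U_0$ dependence&Value\\\hline
A&$u\widetilde Q\chi$, from $\langle\chi\chi^*\rangle$&$-4T+(3-s)K$\\
&$q\widetilde H_uu$, from the Higgsino mass&$(1+s)K$\\
&$t^c\widetilde H_u\widetilde Q$, from the Higgsino mass&$(1+s)T$\\
&counterterm&$-2\epsilon J^2$\\\hline
B&$u\widetilde Q\chi$, $\delta_Q$&$(1-2s)K$\\
&$qt^cH_u$, $\delta_q$&$K$\\
&$q\widetilde H_uu$, $\delta_q$&$J^2+2T-K$\\
&$t^c\widetilde H_u\widetilde Q$, $\delta_Q$&$J^2+2(s-1)T+K$\\\hline
C&$D$-term quartic, $\delta_Q$&$sJ^2$\\
&gluon exchange, $\delta_Q$&$(3-2\epsilon)(K-J^2)$\\
&gluon exchange, $\delta_q$&$2\epsilon K$\\
&$\widetilde gq\widetilde Q$, $\delta_q+\delta_Q$&$-2J^2-4sK$\\
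&$D$-term mass of $u$ in the $y_t^2$ graphs&$-K$\\
&$D$-term cubic times $u\widetilde Q\chi^*$&$4T-2K$\\
&$t^c\widetilde H_u\widetilde Q$, two $\widetilde g\,t^c$ insertions&$2T$\\
&one $\widetilde g\,t^c$ and one $q\widetilde H_u$ insertion&$-8T$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{graphs} lists the nonzero graphs of order $y_t^4$ and $g_3^2y_t^2$. By eq.~(\ref{masters}), the sums as $\epsilon\to0$ are
\begin{align}
\mathrm A&=(s-3)T+4K-2\epsilon J^2\to\Big(2-\frac{2\pi^2}3\Big)\kappa^2,\nonumber\\
\mathrm B&=4\epsilon K+2\epsilon J^2\to-2\kappa^2,\\
\mathrm C&=-4J^2-4sK-2T\to4\Big(1+\frac{\pi^2}6\Big)\kappa^2.\nonumber
\end{align}
The double and single poles cancel in each group. This checks the calculation, since masses proportional to conserved charges do not run at these orders.

For the $SU(2)$ graphs we use mass eigenstates. The scalar doublets have squared masses $1+2\varphi^2$, $-\varphi^2$ and $\varphi^2$, and the heavy scalar has overlap $2\varphi$ with the heavy fermion. In units of $\frac32g_2^2\varphi^2$, the $D$-term and gauge boson graphs give
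\begin{equation}
(1+s)\left[J^2+3w(1,1)-6T\right]=8(1-\epsilon)J^2.
\end{equation}
In the wino graphs the mass shifts cancel, and the overlap leaves $8[f(0,1,1)-f(0,0,1)-f(0,1,0)]=-8J^2$. The counterterm gives $8\epsilon J^2$, so the $SU(2)$ sum is zero. The total is $2y_t^4(3\mathrm A+\mathrm B)+\frac83g_3^2y_t^2\,\mathrm C$, which is eq.~(\ref{two}).

\emph{Vacuum decay}. A large $\mu$ can produce a color breaking minimum with nonzero $\widetilde t_R$, $\widetilde Q$ and $H_d$. We bound the tunneling action in the tree level MSSM potential, over all field directions. We keep only the top Yukawa coupling and neglect $B\mu$ and the weak scale.

Let $\xi=|\widetilde t_R|^2$, $\eta=|H_d|^2$, $z=y_t^2\xi/m^2$ and $\sigma=m_A/m<1$. Minimizing over $\widetilde Q$ gives
\begin{equation}
|y_t\widetilde t^c\widetilde Q+mH_d|^2+m^2|\widetilde Q|^2+(m_A^2-m^2)\eta\ge-m^2\Big(\frac z{1+z}-\sigma^2\Big)\eta\ge-c\,\xi\eta,
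\end{equation}
with $c=y_t^2(1-\sigma)^2$. The last step is equivalent to $[(1-\sigma)z-\sigma]^2\ge0$. All other terms of the potential are nonnegative. Among them, the color $D$-term along $\widetilde t_R$ is $a(\xi-\xi')^2$, where $a=g_3^2/6$ and $\xi'$ is at most the squared norm of the other squarks.

Let $\rho$ be the squared norm of all complex scalars, and define $\ell>0$ by $1/\ell=8/c-1/a$. The Cauchy--Schwarz inequality gives
\begin{equation}
8\xi\eta\le(2\xi+\eta)^2\le(\xi-\xi'+\rho)^2\le\frac8c\left[a(\xi-\xi')^2+\ell\rho^2\right].
\end{equation}
Hence $V\ge-\ell\rho^2$. For any potential with this property the bounce action is at least $24/\ell$~\cite{ST}, so
\begin{equation}\label{bounce}
S_4\ge\frac{192}{y_t^2(1-m_A/m)^2}-\frac{144}{g_3^2}.
\end{equation}
For $y_t^2=0.55$, $g_3^2=1$ and $m_A=m/4$ this gives $S_4>470$. A lifetime longer than the age of the universe requires $S_4\gtrsim4\ln(m/H_0)\simeq430$.

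\emph{The spectrum and the Higgs mass}. With the same parameters and $r=2$, eqs.~(\ref{dA}), (\ref{d3}) and (\ref{two}) give
\begin{equation}\label{numbers}
\delta_Am^2_{\widetilde t_R}=1.3\times10^{-3}m^2,\quad\delta_3m^2=-1.9\times10^{-3}m^2,\quad\delta_tm^2_{\widetilde t_R}=2.4\times10^{-4}m^2.
\end{equation}
Each is smaller in magnitude than $(m/20)^2$. Right handed squarks near $m/20$ therefore need no fine cancellation against the contribution of the ordinary messengers.

The $U(1)_X$ sector also adds a Higgs quartic coupling, by the nondecoupling effect known from Ref.~\cite{Batra}. Along $H_u$, the heavy fields impose $\Phi\overline\Phi=v^2$ and $2|\Phi|^2-2|\overline\Phi|^2=|H_u|^2$. Thus
\begin{equation}
|\Phi|^2,\ |\overline\Phi|^2=v^2\pm\frac{|H_u|^2}4+\frac{|H_u|^4}{32v^2}+\dots
\end{equation}
Inserting these in $M_\Sigma^2|\overline\Phi|^2+\lambda^2|\Phi|^2|H_u|^2$ and using the electroweak condition $M_\Sigma^2=4\lambda^2v^2$, we find
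\begin{equation}\label{quartic}
\delta V=\tfrac38\lambda^2|H_u|^4,
\end{equation}
with relative corrections of order $\lambda^2/g_X^2$, $\lambda^2/h^2$ and $\theta^2$. The coupling $\lambda\simeq m/v$ can be varied at fixed $m$ without affecting the one loop cancellation.

To estimate the Higgs mass, we compare with a degenerate MSSM spectrum without mixing that gives 125~GeV. Its mass $M_0$ is above 10~TeV~\cite{BDPS}, and we take $M_0=10$--$15$~TeV. Equal quartic couplings require, at leading logarithm,
\begin{equation}\label{higgs}
c_L\ln\frac{m^2}{M_0^2}+c_R\ln\frac{m_R^2}{M_0^2}+12\pi^2\lambda^2=0.
\end{equation}
At large $\tan\beta$, eqs.~(10)--(13) of Ref.~\cite{BGSS} give
\begin{equation}
c_L=3y_t^2\Big(y_t^2-\frac{g_2^2}2+\frac{g'^2}6\Big)-0.13\simeq0.64,\qquad
c_R=3y_t^2\Big(y_t^2-\frac{2g'^2}3\Big)-0.03\simeq0.89.
\end{equation}
Here $y_t^2=0.6$, $g_2^2=0.39$ and $g'^2=0.135$ are the couplings near $M_0$. The numerical terms are the pure electroweak contributions, with the Higgsinos and the second Higgs doublet counted as heavy and the gauginos as light.

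For $m=20\,m_R$ and $\lambda\to0$, eq.~(\ref{higgs}) gives $m_R\simeq3$--$4$~TeV. A top squark at $0.9$~TeV, with doublets at 18~TeV, needs only $\lambda\simeq0.17$--$0.20$, or $v\simeq100$~TeV.

\section{Discussions and Conclusions}
Heavy doublets and light singlets are compatible at one loop, for every messenger scale, only at the point~(\ref{point}). The Higgsinos must be degenerate with the doublet sfermions, and $B\mu$ must be small. This is the opposite of the regime $B\mu\gg\mu^2$ considered in Ref.~\cite{Shao}. In the model~(\ref{W}), a gauge symmetry and an $R$ symmetry impose all the conditions but one, and the last is the tuning of the weak scale.

The result is a spectrum in which all right handed sfermions are light together. The ratio $m/m_R$ can reach about twenty without a second tuning. In the original model $m/m_{\widetilde u_R}$ is at most about four, even with tuning. The lower bounds on right handed squarks in Ref.~\cite{KRS} do not apply, because the $D$-term changes the boundary values of the Higgs soft masses.

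The effect of the heavy fields on $m_{\widetilde t_R}^2-m_{\widetilde u_R}^2$ is also calculable. At the orders computed it is the sum of eqs.~(\ref{dA}) and (\ref{two}), which contains neither the messenger scale nor the masses of the new fields. Both terms are positive for the physical couplings, while the usual Yukawa running of the small soft masses has the opposite sign.

The cancellation and eq.~(\ref{two}) are exact at the stated orders. The two loop terms containing $g'$, $g_X$, $\lambda$, $y_b$ or $y_\tau$ have not been computed. Equation~(\ref{higgs}) is only a leading logarithmic estimate, and a precise calculation would shift the required $\lambda$. The weak scale remains tuned at the level $m_Z^2/m^2$. The new fields do not fill $SU(5)$ multiplets, and we have not studied the cosmology of the $Z_2$ odd states. We have also made no collider analysis. The LHC excludes squarks below a TeV except for special spectra, such as compressed ones, so the range of practical interest is $m_R\simeq2$--$4$~TeV. The model covers this range with $\lambda\lesssim0.15$.

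\begin{thebibliography}{99}
\bibitem{Draper} P.~Draper, P.~Meade, M.~Reece and D.~Shih, arXiv:1112.3068.
\bibitem{BDPS} E.~Bagnaschi, G.~Degrassi, S.~Pa{\ss}ehr and P.~Slavich, arXiv:1908.01670.
\bibitem{Shao} H.~Shao, ``Gauge mediation with heavy doublet superparticles,'' arXiv:1205.1285.
\bibitem{GGM} P.~Meade, N.~Seiberg and D.~Shih, arXiv:0801.3278.
\bibitem{KRS} S.~Knapen, D.~Redigolo and D.~Shih, arXiv:1507.04364.
\bibitem{CNQW} M.~Carena, G.~Nardini, M.~Quir\'os and C.~E.~M.~Wagner, arXiv:0806.4297.
\bibitem{DNQ} A.~Delgado, G.~Nardini and M.~Quir\'os, arXiv:1201.5164.
\bibitem{FKP} J.~L.~Feng, C.~Kolda and N.~Polonsky, arXiv:hep-ph/9810500.
\bibitem{HKN} J.~Hisano, K.~Kurosawa and Y.~Nomura, arXiv:hep-ph/0002286.
\bibitem{NRZ} M.~Nardecchia, A.~Romanino and R.~Ziegler, arXiv:0909.3058.
\bibitem{HM} A.~Hook and H.~Murayama, arXiv:1503.04880.
\bibitem{PRS} G.~Perez, T.~S.~Roy and M.~Schmaltz, arXiv:0811.3206.
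\bibitem{CLSV} H.-C.~Cheng, L.~Li, E.~Salvioni and C.~B.~Verhaaren, arXiv:1803.03651.
\bibitem{Martin} S.~P.~Martin, arXiv:hep-ph/0111209.
\bibitem{ST} R.~Sato and M.~Takimoto, arXiv:1707.01099.
\bibitem{Batra} P.~Batra, A.~Delgado, D.~E.~Kaplan and T.~M.~P.~Tait, arXiv:hep-ph/0309149.
\bibitem{BGSS} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, arXiv:1407.4081.
\end{thebibliography}

\end{document}
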